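# Strings in AdS₅×S⁵ in the Uniform Light-Cone Gauge: Solving the Complete Fermionic Sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the truncation of the $\mathrm{AdS}_5\times \mathrm S^5$ superstring which keeps all sixteen physical fermions. We show that in the uniform light-cone gauge it splits into two copies of a model with a free kinetic term and an explicit sextic potential without derivatives. Its largest free subsector has four complex fermions, twice as many as the $\mathfrak{su}(1|1)$ sector, and we find its spectrum for any winding. For zero winding we quantize the whole interacting sector on a light-cone lattice, preserving unitarity and all sixteen supersymmetries. We then diagonalize the lattice model by Bethe equations, which we prove to be complete for generic parameters and boundary twists. The elementary step of the evolution turns out to be the $\mathfrak{su}(2|2)$ S-matrix, with $E+J$ in the role usually played by $E-J$.

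## 1 Introduction

Integrability has led to a detailed description of the planar spectrum of the AdS/CFT correspondence [1]. The world-sheet S-matrix is fixed by its centrally extended $\mathfrak{su}(2|2)$ symmetry [2, 3], and the finite-size levels are encoded in the quantum spectral curve [4]. These constructions take quantum integrability as an input. It has proved much harder to obtain a spectrum by quantizing the Green-Schwarz action [5], although this action is classically integrable [6]. One obstacle is the non-ultralocal Poisson algebra of its Lax connection, which resists discretization, see [7].

Consistent truncations provide a setting where direct quantization may succeed. The $\mathfrak{su}(1|1)$ sector, with two complex fermions, was found in [8]. Arutyunov and Frolov [9] showed that it is free in the uniform light-cone gauge, so that at zero winding
$$E-J=\sum_i\sqrt{1+\frac{4\lambda n_i^2}{(E+J)^2}}\,. \tag{1.1}$$
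Its interacting form in the gauge of [8] was later studied by Bethe ansatz methods [10] and interpreted as a $T\bar T$ deformation [11]. The same free model appears in $\mathrm{AdS}_4\times\mathbb{CP}^3$ [12].

Larger fermionic truncations are known. One with eight real fermions was noted in [8]. Stefański [13] constructed truncations with eight and sixteen real fermions and related their large charge limits to Landau-Lifshitz models. They can also be read off from the full light-cone action [14], where the interactions contain derivatives. To our knowledge none of them has been solved.

In this paper we treat the sector with all sixteen fermions and obtain three results.

1. For any winding, the gauge-fixed Lagrangian is a sum of two decoupled copies of (3.3). It has canonical ultralocal brackets, and its only interaction is the polynomial (2.7).
2. The largest free linear truncation of this model contains four complex fermions. Its spectrum is (4.3).
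3. For zero winding the whole sector admits a unitary and supersymmetric lattice quantization, whose exact spectrum is given by (4.8)–(4.10).

The third result uses the light-cone lattice of Destri and de Vega [15]. Bethe equations of the form we find are known for the Hubbard model [16] and the $\mathfrak{su}(2|2)$ S-matrix [2, 17], and unitary circuits of Hubbard type were considered in [18]. What is new is that such a lattice model quantizes a sector of the Green-Schwarz string.

As in [9], we solve a truncation which is closed classically but not in the full quantum string. In addition, the third result is exact at finite lattice spacing, and we take the continuum limit only in the semi-classical regime.

In section 2 we define the sector, and in section 3 we fix the gauge and determine the Lagrangian. Section 4 is devoted to the spectrum, and section 5 to the relation with the S-matrix. The Bethe vectors are constructed in appendix A, and their completeness is proved in appendix B.

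## 2 The fermionic sector

We start from the coset Lagrangian [5]
$$\mathscr L=-\frac{\sqrt\lambda}{2}\Big[\gamma^{\alpha\beta}\,{\rm str}\big(A^{(2)}_\alpha A^{(2)}_\beta\big)-\epsilon^{\alpha\beta}\,{\rm str}\big(A^{(1)}_\alpha A^{(3)}_\beta\big)\Big],\qquad A=-\mathsf g^{-1}d\mathsf g, \tag{2.1}$$
where the superscripts refer to the $\mathbb Z_4$ grading of $\mathfrak{psu}(2,2|4)$. The other sign of the Wess-Zumino term is obtained by $\sigma\to-\sigma$. The light-cone coordinates are defined by $t=x_+-x_-$ and $\phi=x_++x_-$.

### 2.1 The algebra

The adjoint action of $E+J$ has eigenvalues $0,\pm1$, and the $\mathbb Z_4$ automorphism reverses its sign. Conjugation by $e^{i\pi(E+J)}$ is therefore an involution which preserves the grading and the action. Its fixed points form a consistent truncation, in which $A$ takes values in the centralizer of $E+J$.

This centralizer is spanned by $E\pm J$, by $\mathfrak{su}(2)^4$ and by the sixteen kinematical supercharges. The fields of the sector are thus $x_\pm$ and all physical fermions of the light-cone string.

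The supercharges form two mutually anticommuting sets of eight. Each set generates a copy of $\mathfrak{su}(2|2)$, which contains a spin $S$ from $\mathrm{AdS}_5$ and a spin $S'$ from $\mathrm S^5$. We combine these spins into $\mathfrak{so}(4)$ generators $R_{AB}$ and put ${*R}_{AB}=\frac12\epsilon_{ABCD}R_{CD}$. The orientation is such that $R\cdot{*R}\equiv R_{AB}{*R}_{AB}=4(S'^2-S^2)$.

In a Hermitian basis with $q_A$ of grade 1 and $\tilde q_A$ of grade 3, one copy has the relations
$$\{q_A,q_B\}=\{\tilde q_A,\tilde q_B\}=2C\delta_{AB},\qquad \{q_A,\tilde q_B\}=-4\,{*R}_{AB},\qquad C=E+J, \tag{2.2}$$
$$[E-J,q_A]=-i\tilde q_A,\qquad [E-J,\tilde q_A]=iq_A. \tag{2.3}$$
Both $q$ and $\tilde q$ are vectors, with $[R_{AB},q_C]=-i(q_A\delta_{BC}-q_B\delta_{AC})$. It follows that
$$[i\,q\cdot\tilde q,q_B]=-2iC\tilde q_B+4i\,q_A{*R}_{AB},\qquad [R\cdot{*R},q_B]=-4i\,q_A{*R}_{AB},$$
and similarly for $\tilde q_B$. Hence
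$$X=i\,q\cdot\tilde q+R\cdot{*R}\qquad\text{obeys}\qquad [X,q]=-2iC\tilde q,\quad [X,\tilde q]=2iCq. \tag{2.4}$$
In other words, $X/2C$ acts on the supercharges as $E-J$ does. This expresses the quadratic Casimir of $\mathfrak u(2|2)$.

We will need a realization of (2.2). Let $\xi_A,\eta_A$ be Hermitian Clifford generators with
$$\{\xi_A,\xi_B\}=\{\eta_A,\eta_B\}=2\hbar\,\delta_{AB},\qquad \{\xi_A,\eta_B\}=0.$$
Define $\hat\xi_A=-\frac i6\epsilon_{ABCD}\xi_B\xi_C\xi_D$, and likewise $\hat\eta_A$. Then $\{\xi_A,\hat\xi_B\}=i\hbar\,\epsilon_{ABCD}\xi_C\xi_D$ and $\{\hat\xi_A,\hat\xi_B\}=2\hbar^3\delta_{AB}$. Therefore (2.2) is satisfied by
$$q=\frac{\xi-\hat\eta}{\hbar},\qquad \tilde q=\frac{\eta+\hat\xi}{\hbar},\qquad R_{AB}=-\frac{i}{4\hbar}\big([\xi_A,\xi_B]+[\eta_A,\eta_B]\big),\qquad C=\frac1\hbar+\hbar. \tag{2.5}$$
With the notation $\xi^4=\xi_1\xi_2\xi_3\xi_4$ we find
$$\hbar^2\,i\,q\cdot\tilde q=i\,\xi\cdot\eta+4\xi^4+4\eta^4+i\,\hat\xi\cdot\hat\eta,\qquad \hbar^2R\cdot{*R}=-3\xi^4-3\eta^4-\tfrac14\epsilon_{ABCD}\xi_A\xi_B\eta_C\eta_D. \tag{2.6}$$
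Thus $X=W/\hbar^2$, where
$$W=i\,\xi\cdot\eta+\xi^4+\eta^4-\tfrac14\epsilon_{ABCD}\xi_A\xi_B\eta_C\eta_D+i\,\hat\xi\cdot\hat\eta\,. \tag{2.7}$$
No generator occurs twice in a monomial of $W$, so there is no ordering ambiguity. Keeping only single contractions, we obtain the same statements for Grassmann variables and Poisson brackets, with $C=1/\hbar$.

### 2.2 The Lagrangian

Let $T_\pm$ be the generators of the shifts of $x_\pm$. They are proportional to $E\mp J$, and they obey ${\rm str}\,T_\pm^2=0$ and ${\rm str}\,T_+T_-=2$. We write
$$\mathsf g=e^{-x_+T_+-x_-T_-}f_{\rm I}f_{\rm II},$$
where each $f$ parametrizes the purely odd coset $\mathcal M=PSU(2|2)/SO(4)$.

The generator $T_-$ is central, and $T_+$ never occurs on the right-hand side of a bracket. Therefore
$$A^{(2)}=dx_+\,T_++\Pi\,T_-,\qquad \Pi=dx_-+B-\tfrac12\mathcal W\,dx_+ .$$
Here $B$ is a one-form and $\mathcal W$ is a function of the fermions. Both are sums over the two copies, because the copies commute.

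By (2.2), $A^{(1)}\wedge A^{(1)}$ and $A^{(3)}\wedge A^{(3)}$ are proportional to $T_-$. We denote their coefficients at $dx_+=0$ by $\Omega_+$ and $\Omega_-$. At $dx_+=0$ the current $A^{(2)}$ is central, and the Maurer-Cartan equations say that $A^{(1)}$ and $A^{(3)}$ are covariantly closed. The forms $\Omega_\pm$ are then closed, and we write $\Omega_\pm=dB^\pm$. The remaining equations give
$$dB=\Omega_++\Omega_-,$$
$$d\,{\rm str}\big(A^{(1)}\wedge A^{(3)}\big)=2\,{\rm str}\Big(A^{(2)}\wedge\big(A^{(3)}\wedge A^{(3)}-A^{(1)}\wedge A^{(1)}\big)\Big)=-4\,dx_+\wedge(\Omega_+-\Omega_-).$$
After a shift of $x_-$ we may take $B=B^++B^-$. Up to a total derivative, (2.1) becomes
$$\mathscr L=n^\alpha\Pi_\alpha+2\sqrt\lambda\,\epsilon^{\alpha\beta}\partial_\alpha x_+\,(B^+-B^-)_\beta,\qquad n^\alpha=-2\sqrt\lambda\,\gamma^{\alpha\beta}\partial_\beta x_+. \tag{2.8}$$

## 3 Uniform light-cone gauge

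The two components of $n^\alpha$ can replace the two components of the metric, and $n^\tau$ is the momentum $p_+$ conjugate to $x_-$. Following [9], we impose
$$x_+=\tau+\frac m2\sigma,\qquad p_+=P_+=E+J,$$
where $m$ is the winding number. The Hamiltonian is then $H=E-J$, and the fermions are antiperiodic for odd $m$. The multiplier $n^\sigma$ sets $\Pi_\sigma=0$, and we are left with
$$\mathscr L=P_+\big(B_\tau-\tfrac12\mathcal W\big)+2\sqrt\lambda\,(B^+-B^-)_\sigma-\sqrt\lambda\,m\,(B^+-B^-)_\tau. \tag{3.1}$$
The action is $\int d\tau\frac{d\sigma}{2\pi}\mathscr L$. The two copies have decoupled.

We now determine $B^\pm$ and $\mathcal W$ for one copy. They do not depend on $m$, so we put $m=0$, where the symplectic form is $P_+(\Omega_++\Omega_-)$.

The supercharges act on $\mathcal M$ and preserve $\Omega_+$ and $\Omega_-$ separately. Closed forms on $\mathcal M$ are exact, so each supercharge has a Hamiltonian with respect to each form. Its Noether density is $P_+$ times the sum of the two. The gradient term in (3.1) varies by a total $\sigma$-derivative and does not contribute to this density.

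Let $\xi_A$ be the Hamiltonian of $q_A$ with respect to $\Omega_+$, and $\eta_A$ that of $\tilde q_A$ with respect to $\Omega_-$. Their differentials are independent at the origin, so they are coordinates on $\mathcal M$.

The form $\Omega_+$ is closed and has rank four. It descends to the space of leaves of its kernel, and all its Hamiltonians are functions of $\xi$ alone. The $q_A$ anticommute on $\mathcal M$, so the brackets of the $\xi_A$ are constant. Their value at the origin is the central term in (2.2). The same argument applies to $\Omega_-$, and we conclude that
$$B^+=\tfrac i4\,\xi\cdot d\xi,\qquad B^-=\tfrac i4\,\eta\cdot d\eta. \tag{3.2}$$

The Hamiltonian of $\tilde q_A$ with respect to $\Omega_+$ is an $SO(4)$ vector built from $\xi$, and it has no linear term. It must be a multiple of $\hat\xi_A$. Likewise, the Hamiltonian of $q_A$ with respect to $\Omega_-$ is a multiple of $\hat\eta_A$. The bracket $\{q,\tilde q\}$ fixes both multiples. The Noether densities are thus the classical form of (2.5) with $\hbar=1/P_+$.

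Finally, the gradient term commutes with the supercharges, so the rotation (2.3) is generated by the integral of $\frac12P_+\mathcal W$. Since $q$ and $\tilde q$ are coordinates on $\mathcal M$, this condition and $\mathcal W(0)=0$ determine $\mathcal W$. By (2.4) the solution is $\mathcal W=W$. Each copy is therefore described, to all orders in the fermions, by
$$\mathscr L=\frac i4\big(P_+-\sqrt\lambda\,m\big)\,\xi\cdot\dot\xi+\frac i4\big(P_++\sqrt\lambda\,m\big)\,\eta\cdot\dot\eta+\frac{i\sqrt\lambda}{2}\big(\xi\cdot\xi'-\eta\cdot\eta'\big)-\frac{P_+}{2}\,W(\xi,\eta). \tag{3.3}$$

It remains to impose level matching. Let $\langle\cdot\rangle$ denote the average over $\sigma$, with both copies included. The Hamiltonian and the world-sheet momentum are
$$H=\big\langle\tfrac12P_+W-2\sqrt\lambda\,(B^+-B^-)_\sigma\big\rangle,\qquad \mathcal P=-\big\langle P_+B_\sigma-\sqrt\lambda\,m\,(B^+-B^-)_\sigma\big\rangle .$$
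Since $\langle x_-'\rangle=m/2$, we have $P_+\langle\Pi_\sigma\rangle=\frac m2(P_+-H)-\mathcal P$. The constraint $\Pi_\sigma=0$ thus gives $\mathcal P=mJ$.

## 4 Spectrum

### 4.1 The quartic interaction

We first take $m=0$ and expand in $1/P_+$ at fixed $\tilde\lambda=4\lambda/P_+^2$. In terms of the canonical field $\psi=\frac12\sqrt{P_+}\,(\xi+i\eta)$ the quartic Hamiltonian is
$$H_4=\frac4{P_+}\big\langle\psi_1\psi_2\psi_3\psi_4+{\rm h.c.}\big\rangle .$$
The free equation $\dot\psi=-i\psi-\sqrt{\tilde\lambda}\,\psi^{\dagger\prime}$ has frequencies $\omega_n=\sqrt{1+\tilde\lambda n^2}$. Its mode expansion is
$$\psi_A=\sum_n\big(\alpha_na_{A,n}e^{in\sigma}+\beta_na^\dagger_{A,n}e^{-in\sigma}\big),\qquad \alpha_n\beta_n=\frac{v_n}2,\qquad v_n=\frac{\sqrt{\tilde\lambda}\,n}{\omega_n},$$
with real $\alpha_n,\beta_n$.

Contractions are proportional to $\delta_{AB}$ and drop out of $H_4$. The terms that conserve energy and momentum preserve the set of mode numbers. For a pair $n\neq n'$ they are
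$$\frac{2v_nv_{n'}}{P_+}\,\epsilon_{ABCD}\,a^\dagger_{A,n}a_{B,n}\,a^\dagger_{C,n'}a_{D,n'}=-\frac{v_nv_{n'}}{P_+}\,R_n\cdot{*R}_{n'}. \tag{4.1}$$
For excitations with distinct mode numbers the effective Hamiltonian is therefore
$$H=\sum_i\omega_{n_i}+\frac4{P_+}\sum_{i<j}v_{n_i}v_{n_j}\big(S_i\cdot S_j-S'_i\cdot S'_j\big)+O(P_+^{-2}), \tag{4.2}$$
where only pairs from the same copy contribute. This agrees with the fermion-fermion part of the tree-level T-matrix of [19]. The correction vanishes when all spins are aligned, and we recover (1.1).

### 4.2 The largest free subsector

Every non-quadratic monomial of $W$ contains at least two fields with an index 3 or 4. It is thus consistent to set these components to zero, and the remaining theory is free. By $SO(4)$ symmetry the same holds for any plane in $\mathbb R^4$.

A plane in one copy gives the $\mathfrak{su}(1|1)$ sector. Since the copies are decoupled, we can choose a plane in each of them. This gives a free theory of four complex fermions.

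For a mode $e^{in\sigma-i\omega\tau}$ the quadratic part of (3.3) yields
$$\big[(P_+-\sqrt\lambda\,m)\omega-2\sqrt\lambda\,n\big]\big[(P_++\sqrt\lambda\,m)\omega+2\sqrt\lambda\,n\big]=P_+^2 .$$
For $P_+>\sqrt\lambda\,|m|$ the exact spectrum of the free subsector is then
$$E-J=\sum_i\frac{2\lambda mn_i+P_+\sqrt{P_+^2-\lambda m^2+4\lambda n_i^2}}{P_+^2-\lambda m^2},\qquad \sum_in_i=mJ,\qquad n_i\in\mathbb Z+\frac m2. \tag{4.3}$$
The frequencies are those of [9], but each mode can now be occupied by four species of fermions instead of two.

No larger subspace $U\subset\mathbb R^4\oplus\mathbb R^4$ of polarizations gives a free truncation. If $\dim U>4$, the projection of $U$ to one of the copies has dimension at least three. The vertex (4.1) is then non-zero for three suitable legs in $U$, so the truncation is either inconsistent or interacting. This vertex is on shell and cannot be removed by a local field redefinition.

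### 4.3 Lattice quantization

We turn to the whole sector at $m=0$, and describe one copy. Divide the string into an odd number $L$ of cells, and put the Clifford algebra of section 2.1 in each cell. With $g=\sqrt\lambda/4\pi$, define $0<\hbar<1$ and $0<\theta<\pi/2$ by
$$P_+=L\Big(\frac1\hbar+\hbar\Big),\qquad 8g\sin\theta=\frac1\hbar-\hbar. \tag{4.4}$$
The potential acts in the cell $j$ through the unitary operator
$$G_j=e^{-i\theta N_j},\qquad N_j=\frac{X_j}{2C}=\frac{W(\xi_j,\eta_j)}{2\hbar(1+\hbar^2)}. \tag{4.5}$$

Let $\mathcal G=\prod_jG_j$, and let $V_\xi$ and $V_\eta$ shift the corresponding fermions by one cell to the right. The two light-cone steps are
$$U_R=V_\xi\,\mathcal G,\qquad U_L=V_\eta^{-1}\mathcal G,\qquad U_RU_L=e^{-2i\theta H}. \tag{4.6}$$
They commute, because $U_RU_L^{-1}=V_\xi V_\eta$ is the lattice translation.

This model has the exact symmetry of the sector. The sums of (2.5) over the cells satisfy (2.2) with $C=P_+$, and they commute with both shifts. By (2.4), each step rotates $(q,\tilde q)$ by the angle $\theta$. This is precisely the time evolution (2.3).

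The model also has the correct classical limit. Let $\hbar\to0$ at fixed $L$ and $\theta$, so that $g$ and $P_+$ grow with $P_+/g\to8L\sin\theta$. Then $\hbar\simeq L/P_+$, and the Clifford relations become the discretized Poisson brackets of (3.3). The operator $\sum_jN_j$ becomes the Riemann sum for $\frac12P_+\langle W\rangle$.

During the time $2\theta$ the shifts move $\xi$ and $\eta$ by $\pm2\pi/L$. For large $L$ their speed $\pi/(L\theta)$ tends to $2\sqrt\lambda/P_+$, as required by (3.3). Thus (4.6) splits the classical evolution into its gradient and potential parts, with a step $\theta$ which vanishes as $L\to\infty$.

### 4.4 The exact spectrum

In each cell we introduce the oscillators
$$c_1=\frac{\xi_1+i\xi_2}{2\sqrt\hbar},\qquad c_2=\frac{\xi_3+i\xi_4}{2\sqrt\hbar},$$
and $d_1,d_2$ built from $\eta$ in the same way. The number of particles of each flavor $a=1,2$ is conserved. We can therefore allow twisted boundary conditions $c^\dagger_{a,L+1}=e^{-i\varphi_a}c^\dagger_{a,1}$, with the same twists for $d^\dagger_a$. The string has $\varphi_a=0$.

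Put $\nu=e^{i\theta}$ and $r=(1+\hbar)/(1-\hbar)$, and define
$$e^{ip(z)}=\frac{z^2-1+2iz\sin\theta}{z^2-1-2iz\sin\theta},\qquad e^{2i\theta\varepsilon(z)}=\frac{\nu^2z^2-1}{z^2-\nu^2},\qquad u(z)=g\Big(rz+\frac1{rz}\Big). \tag{4.7}$$
Consider roots $z_1,\dots,z_M$ and $w_1,\dots,w_K$, with $u_k=u(z_k)$, which satisfy
$$e^{iLp(z_k)}=e^{i\varphi_1}\prod_{\beta=1}^K\frac{u_k-w_\beta+\frac i2}{u_k-w_\beta-\frac i2}, \tag{4.8}$$
$$\prod_{k=1}^M\frac{w_\beta-u_k+\frac i2}{w_\beta-u_k-\frac i2}=e^{i(\varphi_1-\varphi_2)}\prod_{\gamma\ne\beta}^K\frac{w_\beta-w_\gamma+i}{w_\beta-w_\gamma-i}. \tag{4.9}$$

In appendix A we associate to such a solution a joint eigenvector of $U_R$ and $U_L$. It has energy $\sum_k\varepsilon(z_k)$ and lattice momentum $\sum_kp(z_k)$.

In appendix B we prove completeness. Fix $L$, $\theta$ and twists such that none of $2\varphi_1$, $2\varphi_2$, $\varphi_1\pm\varphi_2$ lies in $2\pi\mathbb Z$. Then, for all but finitely many $\hbar$, these vectors include a basis of the $2^{4L}$-dimensional Hilbert space. The operators (4.6) depend continuously on $\hbar$ and $\varphi_a$. Every eigenvalue of the periodic model is therefore a limit of Bethe eigenvalues.

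Equation (4.6) defines $H$ only modulo $\pi/\theta$, and we fix the branch by continuity in $\hbar$. At $\hbar=0$ the model is free and the roots are real. They obey
$$\cos\theta\varepsilon=\cos\theta\cos\frac p2,\qquad |p|\le\pi,\quad |\theta\varepsilon|\le\frac\pi2,$$
with $\varepsilon>0$ for $|z|>1$ and $\varepsilon<0$ for $|z|<1$. For $p=2\pi n/L$ and $L\to\infty$ this gives $\varepsilon=\pm\omega_n$.

The string vacuum is the continuation of the state with all negative levels filled. Let $H_0$ be its energy in one copy. The space-time spectrum of the lattice model is determined by
$$E-J=\sum_{\rm I,\,II}\Big(\sum_k\varepsilon(z_k)-H_0\Big),\qquad E+J=L\Big(\frac1\hbar+\hbar\Big),\qquad \prod_{\rm I,\,II}\prod_ke^{ip(z_k)}=1. \tag{4.10}$$
These equations extend (1.1) to all states of the interacting sector.

As a check, take two particles in a flavor singlet at $\varphi_a=0$. Then $w=(u_1+u_2)/2$, and at large $g$ the momenta are shifted by $L\,\delta p_1=-L\,\delta p_2=2/(u_1-u_2)$. For small $\theta$, (4.7) gives $u=2g/v$ and $d\varepsilon/dp=v/2\theta$. Hence
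$$\delta H=\frac{v_1-v_2}{\theta L\,(u_1-u_2)}=-\frac{4v_1v_2}{P_+}.$$
This is the interaction energy in (4.2) for $S_1\cdot S_2=-\frac34$ and $S'_1\cdot S'_2=\frac14$.

## 5 Relation to the $\mathfrak{su}(2|2)$ S-matrix

The derivation in the appendices does not use the world-sheet S-matrix, but the result has a simple interpretation in its terms. By (4.4), the numbers $x^\pm=re^{\pm i\theta}$ satisfy
$$x^++\frac1{x^+}-x^--\frac1{x^-}=\frac ig,\qquad \frac12\Big(\frac1\hbar+\hbar\Big)=\sqrt{1+16g^2\sin^2\theta}.$$
The $\xi$-dependent terms of (2.5) form the four-dimensional representation of centrally extended $\mathfrak{su}(2|2)$ which describes a magnon of momentum $2\theta$. The $\eta$-dependent terms describe a magnon of momentum $-2\theta$.

For opposite momenta, the invariance condition of [2, 3] states, in a suitable phase convention, that the S-matrix multiplies the total supercharges $q\mp i\tilde q$ by $e^{\mp i\theta}$. The operator $G$ has this property, and the cell is a long irreducible multiplet. Therefore $G$ is this S-matrix, up to a phase. Accordingly, (4.8) and (4.9) with $y=rz$ are the auxiliary Bethe equations [2, 17] for $L$ magnons of each kind.

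The physical meaning is different, however. The usual S-matrix is invariant under the supercharges that commute with $E-J$, and magnon energies add up to $E-J$. Here the supercharges commute with $E+J$, and the magnon energies add up to $P_+$. The magnons are the lattice itself, and the fermions of the string are described by the auxiliary roots.

## 6 Conclusion

We have extended the solution of the $\mathfrak{su}(1|1)$ sector to all fermions of the light-cone string in $\mathrm{AdS}_5\times \mathrm S^5$. The sector reduces to two copies of the model (3.3). Half of its fields form a free truncation, and this is the largest possible. At zero winding the interacting theory has a unitary supersymmetric lattice quantization, which we have diagonalized.

Two limitations should be kept in mind. First, (4.4) implies $L<P_+/2$, which is the unitarity bound $C>2$ for a long multiplet in each cell. The cutoff can thus be removed only together with the limit $P_+\to\infty$. We do not claim a continuum limit at finite string tension.

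Second, in the full string a pair of fermions can turn into a pair of bosons already at tree level [19]. For general polarizations, (4.2) is therefore a block of the full near-plane wave Hamiltonian, and (4.3) and (4.10) are not dimensions of gauge theory operators.

It would be interesting to extend the lattice model to non-zero winding, presumably by taking different numbers of magnons of the two kinds. A harder question is whether the transverse bosons can be restored by making the momenta of these magnons dynamical.

## A Bethe vectors

We use a matrix product form [20] of the nested coordinate Bethe ansatz [2]. Supersymmetry reduces its verification to one identity involving two roots.

### A.1 One cell

Let $|0\rangle$ be annihilated by all $c_a$ and $d_a$. The operator $\Gamma=\xi^4/\hbar^2$ equals $+1$ on states with one $c$-particle and $-1$ on states with none or two. We define $\Gamma'$ from $\eta$ in the same way.

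The state $|0\rangle$ is an eigenvector of $W$, because particle number is conserved. In it $\xi^4+\eta^4$ has expectation value $-2\hbar^2$, the mixed quartic term has $2\hbar^2$, and the other terms have zero. Hence $G|0\rangle=|0\rangle$.

Since $\hat\xi=i\hbar\Gamma\xi$, the components of $q\pm i\tilde q$ that lower the particle number are proportional to
$$Q^\pm_a=c_a(1\pm\hbar\Gamma)\pm i\,d_a(1\pm\hbar\Gamma'),\qquad G\,Q_a^\pm=\nu^{\pm1}Q_a^\pm G. \tag{A.1}$$

Put $y_k=rz_k$, and assume that the $y_k$ are non-zero, that the $u_k$ are distinct and that $u_k-u_l\neq\pm i$. Consider the algebra generated by odd elements $Z_a(k)$, $k=1,\dots,M$, and commuting even elements $D_\xi,D_\eta$, with the relations $Z_a(k)Z_b(k)=0$ and
$$(u_k-u_l+i)\,Z_a(l)Z_b(k)=-(u_k-u_l)\,Z_b(k)Z_a(l)-i\,Z_a(k)Z_b(l), \tag{A.2}$$
$$D_sZ_a(k)=F_s(y_k)\,Z_a(k)D_s,\qquad F_s(y)=\frac{\nu_sy-r_s}{y-r_s\nu_s}. \tag{A.3}$$
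Here $s=\xi,\eta$, and
$$(\nu_\xi,r_\xi,e_\xi)=(\nu,r,1),\qquad (\nu_\eta,r_\eta,e_\eta)=(\nu^{-1},-r,i).$$
In both cases
$$r_s=e_s^2\,\frac{1+\hbar}{1-\hbar},\qquad (r_s-r_s^{-1})(\nu_s-\nu_s^{-1})=\frac ig. \tag{A.4}$$
The relation (A.2) is given by Yang's R-matrix, so the ordered monomials form a basis. The $Z$'s are taken to anticommute with the oscillators.

Define
$$E^+_a=\sum_kZ_a(k),\qquad E^-_a=\sum_k\frac{Z_a(k)}{y_k}.$$
The part of (A.2) symmetric in $a,b$ shows that the $E_a^+$ anticommute among themselves, and so do the $E_a^-$. For a fixed type $s$, and an element $x$ of parity $|x|$, put
$$\delta^\pm_ax=\nu_s^{\mp1/2}\,xE^\pm_a-(-1)^{|x|}\,\nu_s^{\pm1/2}\,E^\pm_ax .$$
The $\delta_a^+$ then anticommute among themselves, and so do the $\delta^-_a$.

With $\phi_k=1/(y_k-r_s\nu_s)$, equation (A.3) gives
$$\delta^+_aD_s=r_s\,\delta^-_aD_s=\nu_s^{1/2}r_s(\nu_s-\nu_s^{-1})\sum_k\phi_kZ_a(k)\,D_s .$$
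We can therefore define, with either choice of sign,
$$X_a=\frac{\delta^\pm_aD_s}{e_s^{\pm1}(1\pm\hbar)},\qquad Y=\frac{\delta^\pm_1X_2}{e_s^{\pm1}(1\mp\hbar)}, \tag{A.5}$$
provided that the two expressions for $Y$ agree.

Both $\delta^\pm_aX_b$ are antisymmetric in $a,b$. By (A.4), the condition is thus $\epsilon^{ab}(\delta^+_a-r_s^{-1}\delta^-_a)X_b=0$. Let $\Sigma_{kl}=\epsilon^{ab}Z_a(k)Z_b(l)$. Up to a common constant,
$$\epsilon^{ab}\delta^+_aX_b=\sum_{k\ne l}\phi_k\phi_l\big[y_k-y_l-r_s(\nu_s-\nu_s^{-1})\big]\Sigma_{kl}D_s,$$
$$\epsilon^{ab}\delta^-_aX_b=-\sum_{k\ne l}\phi_k\phi_l\big[r_s(y_k^{-1}-y_l^{-1})+\nu_s-\nu_s^{-1}\big]\Sigma_{kl}D_s .$$
Using (A.4) again, the condition becomes
$$\sum_{k\neq l}\phi_k\phi_l\,(u_k-u_l-i)\,\Sigma_{kl}=0.$$
It holds because the antisymmetric part of (A.2) reads $(u_k-u_l+i)\Sigma_{lk}=(u_k-u_l-i)\Sigma_{kl}$. We also have $\delta^\pm_aY=0$, since a product of three anticommuting operators with two-valued indices vanishes.

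Now introduce the even elements
$$O_\xi=D_\xi+c_a^\dagger X_a+c_1^\dagger c_2^\dagger\,Y,\qquad O_\eta=D_\eta+d_a^\dagger X_a+d_1^\dagger d_2^\dagger\,Y,$$
each with $X_a$ and $Y$ of its own type. Equations (A.1) and (A.5) say that $Q^\pm_aO_s|0\rangle=(\delta^\pm_aO_s)|0\rangle$. In a product of the two types the middle terms cancel, and we obtain
$$Q^\pm_aO_\xi O_\eta|0\rangle=\nu^{\pm1/2}[O_\xi O_\eta,E^\pm_a]|0\rangle,\qquad Q^\pm_aO_\eta O_\xi|0\rangle=\nu^{\mp1/2}[O_\eta O_\xi,E^\pm_a]|0\rangle .$$

By (A.1), the difference $\Delta=GO_\xi O_\eta|0\rangle-O_\eta O_\xi|0\rangle$ then obeys
$$Q^\pm_a\Delta=\nu^{\mp1/2}[\Delta,E^\pm_a],\qquad \langle0|\Delta=[D_\xi,D_\eta]=0 .$$
It follows that $\langle0|Q\cdots Q\,\Delta=0$ for any product of the $Q$'s.

At $\hbar=0$ the four operators $Q^\pm_a$ are independent annihilation operators, and the sixteen ordered covectors $\langle0|Q\cdots Q$ form a basis. Their determinant is polynomial in $\hbar$, so they form a basis for all but finitely many $\hbar$. By continuity, for all $0<\hbar<1$,
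$$G\,O_\xi O_\eta|0\rangle=O_\eta O_\xi|0\rangle. \tag{A.6}$$

### A.2 The closed chain

Let ${\rm tr}$ be a linear functional on the algebra which vanishes on monomials with fewer than $M$ factors $Z$, and put
$$\chi_{a_1\dots a_M}={\rm tr}\big(Z_{a_1}(1)\cdots Z_{a_M}(M)\,D_\xi^LD_\eta^L\big).$$
We require the twisted cyclicity
$${\rm tr}\big(Z_a(k)\,x\big)=(-1)^{M-1}e^{-i\varphi_a}\,{\rm tr}\big(x\,Z_a(k)\big). \tag{A.7}$$

In the variable $z$ one has $F_\xi=(\nu z-1)/(z-\nu)$ and $F_\eta=(z+\nu)/(\nu z+1)$. Thus
$$F_\xi F_\eta=e^{ip},\qquad F_\xi/F_\eta=e^{2i\theta\varepsilon}.$$
Reordering (A.7) by means of (A.2) and (A.3) gives $e^{iLp(z_k)}\mathcal T_k\chi=\chi$. Here $\mathcal T_k$ is the cyclically ordered product over $l\ne k$ of the matrices
$$\frac{u_k-u_l+iP_{kl}}{u_k-u_l+i},$$
where $P_{kl}$ permutes the flavors, and the twist ${\rm diag}(e^{-i\varphi_1},e^{-i\varphi_2})$ is inserted in the space $k$.

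This is the transfer matrix of the inhomogeneous XXX chain at the point $u_k$. We use its standard solution [21]: if the $w_\beta$ satisfy (4.9), the XXX Bethe vector is a joint eigenvector of the $\mathcal T_k$, with eigenvalues
$$e^{-i\varphi_1}\prod_\beta\frac{u_k-w_\beta-\frac i2}{u_k-w_\beta+\frac i2}.$$
With this choice of $\chi$, the condition (A.7) is exactly (4.8).

We now define
$$\Psi={\rm tr}\big(O_{\xi,1}O_{\eta,1}\cdots O_{\xi,L}O_{\eta,L}\big)|0\rangle, \tag{A.8}$$
where the oscillators are moved to the left before the functional is applied. By (A.6), $\mathcal G$ exchanges the two factors in every cell.

Next move $O_{\eta,1}$ from the left end to the right end. The signs in (A.7) cancel those from moving the oscillators, and the twist turns $d_{a,1}^\dagger$ into $d^\dagger_{a,L+1}$. Moving $D_\eta$ produces the factor $\prod_kF_\eta(y_k)$. Hence $\mathcal G\Psi=\prod_kF_\eta(y_k)\,V_\eta\Psi$. Moving $O_{\xi,L}$ to the left end instead gives the corresponding relation with $V_\xi^{-1}$. Altogether,
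$$U_L\Psi=\prod_kF_\eta(y_k)\,\Psi,\qquad U_R\Psi=\prod_kF_\xi(y_k)^{-1}\,\Psi .$$
Whenever $\Psi\neq0$, it has the energy and momentum stated in section 4.4.

## B Completeness

Fix $L$, $\theta$ and twists as in section 4.4, and let $\hbar\to0$. Then $r\to1$, and $g$ grows as $1/\hbar$.

The functions $F_\xi$ and $F_\eta$ map the real projective line of $z$ onto the unit circle with the same orientation. For each flavor the equation $e^{iLp(z)}=e^{i\varphi_a}$ therefore has $2L$ simple real roots, which we call levels. Since $p(1/z)=-p(z)$, the condition on the twists ensures that the $4L$ values of $z+1/z$ are finite and distinct.

Choose any subset of the $4L$ levels. Associate a root $z_k$ to each chosen level, and an additional root $w=u_k+t_k$ to each chosen level of flavor 2. We regard $z_k$ and $t_k$ as the unknowns.

All differences of rapidities that belong to different levels are of order $1/\hbar$. The corresponding factors in (4.8) and (4.9) are analytic in $\hbar$ and tend to one. At $\hbar=0$ we are left with $e^{iLp(z_k)}=e^{i\varphi_1}$ for flavor 1, and with
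$$e^{iLp(z_k)}=e^{i\varphi_1}\frac{t_k-\frac i2}{t_k+\frac i2},\qquad \frac{t_k+\frac i2}{t_k-\frac i2}=e^{i(\varphi_1-\varphi_2)}$$
for flavor 2. The chosen levels solve this system with finite real $t_k$. Its Jacobian is triangular and non-degenerate, so the solution extends analytically to small $\hbar$.

In the limit $\hbar\to0$, the normalized vector $\chi$ has flavor 2 exactly at the roots accompanied by a $w$. The relation (A.2) becomes anticommutation. Writing $X_a=x_aD_s$, we find from (A.5) that $Y\to x_2x_1D_s$, so that
$$O_\xi\to e^{c^\dagger_ax_a}D_\xi,\qquad O_\eta\to e^{d^\dagger_ax_a}D_\eta .$$
The vector (A.8) therefore tends to the Slater determinant of the plane waves at the chosen levels.

The $2L$ plane waves of one flavor are non-zero and have distinct eigenvalues $F_\xi^{-1}$, so they are linearly independent. The $2^{4L}$ Slater determinants thus form a basis, and so do the corresponding Bethe vectors for small $\hbar$.

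Finally, the roots are isolated solutions of equations that are rational in $\hbar$. The roots and the determinant of the $2^{4L}$ Bethe vectors are therefore algebraic functions of $\hbar$, and the determinant is not identically zero. Outside a finite set of values of $\hbar$, the continued roots are non-singular and the vectors remain a basis.
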